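# QUADRATIC FORMS IN $I^n$ OF DIMENSION LESS THAN $2^{n+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\le 3$, theorems of Pfister and Rost show that an anisotropic quadratic form in $I^n$ of dimension less than $2^{n+1}$ is Witt equivalent to the transfer of a scaled Pfister form from a quadratic étale algebra. We show that this description fails for every $n\ge 4$, in every possible dimension greater than $2^n+2^{n-1}$. It cannot be repaired by allowing étale algebras of any fixed degree, or by making extensions of odd degree. In particular, the Pfister numbers of these forms are unbounded as $n$ grows. The proof rests on a lower bound for the degree of a common splitting field of certain quaternion algebras attached to a torus.

---

All fields below have characteristic different from 2. We write $WK$ for the Witt ring of a field $K$, $I^nK$ for the $n$-th power of its fundamental ideal, and $H^n(K)$ for $H^n(K,\mathbb Z/2)$. The group $I^nK$ is generated by the Pfister forms
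$$\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\langle 1,-a_1\rangle\otimes\cdots\otimes\langle 1,-a_n\rangle .$$
By [OVV] there is a homomorphism $e_n\colon I^nK\to H^n(K)$, with kernel $I^{n+1}K$, which sends this form to the symbol $(a_1)\cdots(a_n)$. We identify $H^2(K)$ with the 2-torsion of the Brauer group, and write $(a,b)$ for $(a)(b)$.

A basic problem is to describe the forms of low dimension in $I^nK$. Call a nonzero anisotropic form in $I^nK$ **small** if its dimension is less than $2^{n+1}$. The possible dimensions were conjectured by Vishik and determined in [K2].

**Theorem 1.** *The dimension of a small form in $I^nK$ is $2^{n+1}-2^{n+1-r}$ for some $r$ with $1\le r\le n$.*

We call $r$ the **type** of the form. Every type occurs among the anisotropic parts of differences of two $n$-fold Pfister forms, and one would like to know how far a general small form is from these examples.

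There are two natural measures. The **Pfister number** of $q\in I^nK$ is the least number of forms similar to $n$-fold Pfister forms whose sum is Witt equivalent to $q$ (compare [BRV]). The **transfer degree** $d(q)$ is the least degree of an étale $K$-algebra $E$ such that $e_n(q)$ is the corestriction of a symbol in $H^n(E)$. Under $e_n$, Scharlau transfers correspond to corestrictions (see [A], [EKM]). Thus $d(q)\le m$ whenever $q$ is congruent modulo $I^{n+1}K$ to the transfer of a scaled $n$-fold Pfister form from an étale algebra of degree $m$. Taking this algebra split, we see that $d(q)$ is at most the Pfister number.

Forms of type 1 are similar to Pfister forms, by the theorem of Arason and Pfister. For $n=3$, Pfister [Pf] showed that a form of type 2 is the product of a binary form and an Albert form, and so has Pfister number 2. Hoffmann [H] conjectured the analogous description of type 2 for all $n$. Rost [R] showed that a form of type 3 in $I^3$, that is, of dimension 14, is Witt equivalent to the transfer of a scaled 3-fold Pfister form from a quadratic étale algebra. Hoffmann and Tignol [HT], and Izhboldin and Karpenko [IK], proved that such a form has Pfister number at most 3 and that the value 3 occurs.

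Hence $d(q)\le 2$ for all small forms when $n\le 3$. To our knowledge it has remained open whether this holds for larger $n$, and no small form of Pfister number greater than 3 has been known. We show in Theorem 4 that neither invariant is bounded on small forms. Our examples cover every type $r\ge3$ when $n\ge4$. They say nothing about Hoffmann's conjecture, which concerns $r=2$.

The forms will be defined over iterated Laurent series fields and will have binary residue forms. The idea of turning a failure of a common slot property for multiquadratic extensions (see [STW]) into an example over such a field comes from [HT], [IK] and Izhboldin's paper [I]. The last of these is the closest to our work. It gives two nonsimilar 14-dimensional forms in $I^3$ that are congruent modulo $I^4$, and our smallest example has the shape $\varphi\perp t\varphi'$ for such a pair.

To obtain unbounded invariants we need a quantitative failure of the common slot property, and this is our first task. Common splitting fields of quaternion algebras were studied by means of cycles on products of conics by Peyre [Pe] and Karpenko [K1]. We control these cycles by a familiar argument for generic torsors, used for instance in [K3], which we apply to a nonsplit torus.

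Let us fix some notation. For an integer $\rho\geq 1$, let $V$ be the set of subsets of $\{1,\dots,\rho\}$, viewed as an $\mathbb F_2$-vector space under symmetric difference. Given elements $u_i$ of a field and a set $S$ of indices, put $u_S=\prod_{i\in S}u_i$.

**Theorem 2.** *Let $k_0$ be an infinite field, let $u_1,\dots,u_\rho\in k_0^*$ be independent modulo squares, and let $J$ be a finite set. There are a geometrically integral $k_0$-variety $B$, with function field $k$, and additive maps $g_j\colon V\to H^2(k)$ for $j\in J$, with the following properties.*

*(i) For $S\ne\emptyset$, the class $g_j(S)$ is split by $k(\sqrt{u_S})$.*

*(ii) Let $C\subset J$ be nonempty and put $g_C=\sum_{j\in C}g_j$. Every finite extension of $k$ that splits all the classes $g_C(S)$ has degree divisible by $2^{\lceil\rho/2\rceil}$.*

*Property (ii) remains true for $k_1(B)$, for any extension $k_1/k_0$ over which the $u_i$ remain independent modulo squares.*

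*Proof.* For nonempty $S\in V$ put $L_S=k_0(\sqrt{u_S})$, and let $N_S$ be its norm. We write $L_i$ and $N_i$ when $S=\{i\}$. Consider the torus
$$R=\prod_{S\ne\emptyset}R_{L_S/k_0}(\mathbb G_m),$$
and the subgroup $\widetilde T$ of those $(x_S)$ that satisfy the norm relations
$$N_S(x_S)=\prod_{i\in S}N_i(x_i)\qquad(|S|\ge2).$$
The characters defining these relations are defined over $k_0$ and form part of a basis of the character lattice of $R$. So $\widetilde T$ is a torus, and $R/\widetilde T$ is a split torus. Embed $Z=\mathbb G_m^\rho$ in $\widetilde T$ by $(\lambda_i)\mapsto(\lambda_S)$, and put $T=\widetilde T/Z$.

A $T$-torsor over a field $k\supset k_0$ has a coboundary $(\beta_1,\dots,\beta_\rho)$ in $H^2(k,Z)=\operatorname{Br}(k)^\rho$. Projection to the factor indexed by $S$ gives a map
$$T\longrightarrow R_{L_S/k_0}(\mathbb G_m)/\mathbb G_m\subset PGL(L_S).$$
Twisting the projective line $\mathbb P(L_S)$ by the torsor, we obtain a conic. By naturality of the coboundary its Brauer class is $\sum_{i\in S}\beta_i$. This class is split by $k(\sqrt{u_S})$, because it dies in $H^2(k,R_{L_S/k_0}(\mathbb G_m))$. Thus every $T$-torsor defines an additive map $V\to H^2(k)$ satisfying (i), and this map depends additively on the torsor.

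Choose a representation of $T^J$ with an invariant open subset $U$, whose complement has codimension greater than $\rho$, such that $U\to B=U/T^J$ is a torsor. The generic fiber is a family of $T$-torsors indexed by $J$. Let the $g_j$ be the corresponding maps. It remains to prove (ii). The construction commutes with extension of $k_0$, so the last assertion will then follow as well.

We use equivariant Chow groups [EG]. For a linear algebraic group $H$ and a smooth $H$-variety $Y$, they have the following properties, all compatible with restriction to subgroups and with extension of scalars.

1. If $Y$ is an invariant open subset of a representation, then $CH_H^*(\mathrm{pt})\to CH_H^*(Y)$ is onto.
2. For a closed subgroup $H'$, we have $CH^*_H(H/H')=CH^*_{H'}(\mathrm{pt})$.
3. If $H'$ is normal and $Y\to Y/H'$ is a torsor, then $CH^*_H(Y)=CH^*_{H/H'}(Y/H')$.
4. If $H$ is a split torus, then $CH_H^*(\mathrm{pt})$ is the symmetric algebra of its character lattice.

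Put $P=\prod_{i=1}^\rho\mathbb P(L_i)$, so that
$$CH^*(P)=\mathbb Z[h_1,\dots,h_\rho]/(h_1^2,\dots,h_\rho^2),$$
where $h_1\cdots h_\rho$ is the class of a rational point. Let $T^J$ act on $P$ through the product of the coordinates indexed by $C$. The generic fiber of $(P\times U)/T^J\to B$ is the product of the conics with classes $g_C(\{i\})$.

An extension of degree $d$ as in (ii) gives a zero-cycle of degree $d$ on this fiber. Its closure defines an element of $CH^\rho_{T^J}(P)$, which has degree $d$ on every fiber. Taking the fiber over the image of a rational point of $U$, we see that the forgetful map to $CH^\rho(P)$ sends this element to $d\,h_1\cdots h_\rho$. The forgetful map factors through restriction to the $j$-th factor of $T^J$, for any $j\in C$. Therefore $d\,h_1\cdots h_\rho$ lies in the image of $CH^\rho_T(P)$.

Now $P=Y/Z$, where $Y=\prod_i(L_i\setminus\{0\})$ is open in a representation of $\widetilde T$. Also, the split torus $R/\widetilde T$ is open in a representation of $R$. By properties 1, 2 and 3, both maps
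$$CH_R^\rho(\mathrm{pt})\longrightarrow CH^\rho_{\widetilde T}(\mathrm{pt})\longrightarrow CH^\rho_{\widetilde T}(Y)=CH^\rho_T(P)$$
are onto. So $d\,h_1\cdots h_\rho$ lies in the image of
$$CH^\rho_R(\mathrm{pt})\longrightarrow CH^\rho_Z(\mathrm{pt})\longrightarrow CH_Z^\rho(Y)=CH^\rho(P).$$

Extend scalars to a separable closure of $k_0$, which does not change $CH^*(P)$. The character lattice of $R$ has a basis $a_S,b_S$, and a Galois automorphism interchanges $a_S$ and $b_S$ exactly when it moves $\sqrt{u_S}$. With a suitable sign convention, the map above sends both $a_S$ and $b_S$ to $h_S=\sum_{i\in S}h_i$. A class defined over $k_0$ gives an invariant polynomial in the $a_S$ and $b_S$, hence an integral combination of orbit sums of monomials. It is therefore enough to show that the orbit sum of a monomial
$$\mu=\prod_S a_S^{p_S}b_S^{q_S}$$
of degree $\rho$ has image divisible by $2^{\lceil\rho/2\rceil}$.

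Let $V_\mu\subset V$ be spanned by the $S$ with $p_S\ne q_S$, and let $S_1,\dots,S_e$ be a basis of $V_\mu$. Since the $u_i$ are independent modulo squares, the orbit of $\mu$ has $2^e$ elements. The image of the orbit sum is thus
$$2^e\prod_S h_S^{p_S+q_S}.$$
The square of any linear form in $CH^*(P)$ is divisible by 2. If the factors with $p_S=q_S$ have total degree $2b$, their product is therefore divisible by $2^b$.

Each of the other $\rho-2b$ linear factors is an integral combination of $h_{S_1},\dots,h_{S_e}$ plus twice a linear form. Expand their product. A term that uses the second summand $c$ times is a multiple of $2^c$ times a monomial of degree $\rho-2b-c$ in $h_{S_1},\dots,h_{S_e}$. Such a monomial contains at least $(\rho-2b-c-e)/2$ squares. Altogether, every term is divisible by a power of 2 whose exponent is at least
$$e+b+c+\frac{\rho-2b-c-e}{2}=\frac{\rho+e+c}{2}\ \ge\ \frac\rho2 .$$
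This proves (ii). ∎

The next step is to pass from additivity in the Brauer group to additivity in the Witt ring. It matters here that Theorem 2 holds over an arbitrary infinite base field, for this lets us assume that all the algebras $(u_i,u_l)$ are split. From now on $-1$ will be a square, so that $2=0$ in the Witt ring and $\langle\!\langle a\rangle\!\rangle=\langle1,a\rangle$.

**Lemma 3.** *In the situation of Theorem 2, assume that $-1$ is a square in $k_0$ and that $(u_i,u_l)=0$ for all $i,l$. For $S\neq\emptyset$, choose $y_j(S)\in k^*$ with $g_j(S)=(u_S,y_j(S))$. Let $K$ be an extension of $k$, and let $t_j\in K^*$ for $j\in J$. Put $\theta(\emptyset)=0$ and*
$$\theta(S)=\langle\!\langle u_S\rangle\!\rangle\otimes\bigotimes_{j\in J}\langle\!\langle t_jy_j(S)\rangle\!\rangle\qquad(S\ne\emptyset).$$
*Then $\theta\colon V\to WK$ is additive.*

*Proof.* The $y_j(S)$ exist by property (i). The form $\theta(S)$ does not depend on their choice, because $\langle\!\langle u_S,t_jy_j(S)\rangle\!\rangle$ is determined by the class $(u_S,t_j)+g_j(S)$.

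It suffices to consider distinct nonempty $S$ and $S'$. Put $u=u_S$ and $u'=u_{S'}$. Fix $j$, and write $y,y',y''$ for the values of $y_j$ at $S,S',S+S'$. Additivity of $g_j$ gives $(u,yy'')=(u',y'y'')$. By the common slot lemma ([A], Lemma 1.7), there is a $w\in k^*$ such that both sides equal $(u,w)$ and $(u',w)$. With $z_j=wy''$ we obtain
$$g_j(S)=(u,z_j),\qquad g_j(S')=(u',z_j),\qquad g_j(S+S')=(uu',z_j).$$
Put $\pi=\bigotimes_j\langle\!\langle t_jz_j\rangle\!\rangle$. Then
$$\theta(S)+\theta(S')+\theta(S+S')=\big(\langle\!\langle u\rangle\!\rangle+\langle\!\langle u'\rangle\!\rangle+\langle\!\langle uu'\rangle\!\rangle\big)\pi=\langle\!\langle u,u'\rangle\!\rangle\,\pi,$$
and this is zero because $(u,u')=0$. ∎

Here is the main result.

**Theorem 4.** *Let $F$ be a field of characteristic not 2, let $n\ge4$ and $3\le r\le n$, and put $\rho=\min(r,n-1)$. There are an extension $K/F$ and a small form $q\in I^nK$ of type $r$ with the following properties.*

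*(a) The Pfister number of $q$ is at most $r$.*

*(b) For every separable extension $K'/K$ of odd degree,*
$$d(q_{K'})\ \ge\ 1+\lceil\rho/2\rceil\ \ge\ 3 .$$

*(c) For every such $K'$, the form $q_{K'}$ has no binary tensor factor.*

Taking $r=n$, we find anisotropic forms of dimension $2^{n+1}-2$ in $I^n$ whose Pfister number lies between $1+\lfloor n/2\rfloor$ and $n$. Taking $n=4$, we find forms of dimensions 28 and 30 for which the analogue of Rost's theorem fails, even modulo $I^5$. Taking $r=3$ and applying Theorem 1, we find a form whose Witt index over every extension field is a multiple of $2^{n-3}$, and which is nevertheless not divisible by any binary form.

The proof needs some facts about Henselian fields, for which see [W]. Let $K$ be Henselian, with value group $\Gamma$ and residue field $k$ of characteristic not 2. Assume that $-1$ is a square and that the values of $t_1,\dots,t_n$ form a basis of $\Gamma/2\Gamma$. Every form over $K$ can be written as an orthogonal sum of forms $t_M\varphi_M$, where $M$ runs over the subsets of $\{1,\dots,n\}$ and $\varphi_M$ is lifted from $k$. By Springer's theorem, the Witt classes of the residue forms $\varphi_M$ are uniquely determined, and the sum is anisotropic if and only if each $\varphi_M$ is. Similarly,
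$$H^*(K)=H^*(k)\otimes\Lambda,$$
where $\Lambda$ is the exterior algebra over $\mathbb F_2$ on the classes $\tau_i=(t_i)$. For an unramified extension with residue field $l$, the corestriction is $\operatorname{cor}_{l/k}\otimes\,\mathrm{id}_\Lambda$.

All elements of degree one in these algebras have square zero. A product of $n$ such elements is therefore unchanged when one factor is added to another. We refer to the use of these operations as row reduction.

**Lemma 5.** *Let $K$ be as above, and assume that its absolute Galois group is a pro-2 group. Let $E/K$ be a finite separable field extension, with maximal unramified subextension $E_0$. Then $\operatorname{cor}_{E/E_0}$ sends symbols of positive degree to symbols.*

*Proof.* The extension $E/E_0$ is a tower of quadratic extensions, none of which enlarges the residue field. So it suffices to treat one step $E_2=E_1(\sqrt w)$, where the value of $w$ is not divisible by 2. The square class group of $E_2$ is generated by $\sqrt w$ and the image of $E_1^*$. By row reduction, any symbol over $E_2$ can be written $(a_1)(a_2)\cdots(a_s)$ with $a_2,\dots,a_s\in E_1^*$. By the projection formula, its corestriction is $(N_{E_2/E_1}a_1)(a_2)\cdots(a_s)$. ∎

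*Proof of Theorem 4.* Let $k_0=\overline F(x)$, where $\overline F$ is an algebraic closure of $F$, and let $u_1,\dots,u_r$ be distinct monic linear polynomials in $x$. They are independent modulo squares, and $(u_i,u_l)=0$ for all $i,l$ by Tsen's theorem. Apply Theorem 2 to $u_1,\dots,u_\rho$ and $J=\{\rho+1,\dots,n\}$. Note that $\rho\ge3$ and $n\in J$. Put
$$K=k((t_1))\cdots((t_n)),$$
and, with $\theta$ as in Lemma 3, define
$$q_0=\mathop{\perp}_{S\in V,\ S\ne\emptyset}t_S\,\theta(S).$$

Let $M\subset\{1,\dots,n\}$ and put $S=M\cap\{1,\dots,\rho\}$. The residue form of $q_0$ at $M$ is zero if $S=\emptyset$. Otherwise it is the anisotropic binary form
$$\varphi_M=\Big(\prod_{j\in M\cap J}y_j(S)\Big)\langle\!\langle u_S\rangle\!\rangle. \tag{1}$$
So $q_0$ is anisotropic, of dimension $2^{n+1}-2^{n+1-\rho}$. By Lemma 3 we have, in $WK$,
$$q_0=\sum_{i=1}^\rho\theta(\{i\})\sum_{S\ni i}\langle t_S\rangle
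=\sum_{i=1}^\rho\langle t_i\rangle\,\theta(\{i\})\prod_{l\le\rho,\ l\ne i}\langle\!\langle t_l\rangle\!\rangle. \tag{2}$$
Each summand on the right is similar to a Pfister form with $(n-\rho+1)+(\rho-1)=n$ slots. Thus $q_0$ is a small form of type $\rho$ in $I^nK$.

If $r<n$, put $q=q_0$. If $r=n$, let $q$ be the anisotropic part of
$$q_0\perp\langle\!\langle t_1,\dots,t_{n-1},u_n\rangle\!\rangle .$$
In the second case the residue forms at the sets $M$ containing $n$ are those of $q_0$. At the other sets $M$ they are
$$\langle\!\langle u_M\rangle\!\rangle+\langle\!\langle u_n\rangle\!\rangle=\langle\!\langle u_Mu_n\rangle\!\rangle ,$$
where the equality in $Wk$ holds because $(u_M,u_n)=0$. So the residue form at $M=\{n\}$ is zero, all the others are anisotropic binary forms, and $\dim q=2^{n+1}-2$. In both cases $q$ is small of type $r$, and (2) proves (a).

We turn to (b). When $r=n$, extend scalars to $k_0(\sqrt{u_n})$. This cannot increase the transfer degree, it makes $q$ Witt equivalent to $q_0$, and it preserves the conclusions of Theorem 2. So it is enough to prove the bound for $q_0$. By (2),
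$$\alpha:=e_n(q_0)=\sum_{i=1}^\rho\,(u_i)\prod_{l\le\rho,\ l\ne i}\tau_l\ \prod_{j\in J}\big(\tau_j+(y_j(\{i\}))\big).$$
Let $\omega_i$ be the product of all of $\tau_1,\dots,\tau_n$ except $\tau_i$, and let $\omega_{in}$ be the product of all except $\tau_i$ and $\tau_n$. We need two features of $\alpha$:
$$\text{its component in }H^1(k)\otimes\Lambda^{n-1}\text{ is }\sum_{i\le\rho}(u_i)\otimes\omega_i, \tag{3}$$
$$\text{for }i\le\rho,\text{ the coefficient of }\omega_{in}\text{ is }g_n(\{i\}). \tag{4}$$

Embed $K'$ in the fixed field $\widetilde K$ of a Sylow 2-subgroup of the absolute Galois group of $K$. This field is Henselian, and the values of the $t_i$ still form a basis of its value group modulo 2. Its residue field $\tilde k$ is a union of extensions of $k$ of odd degree, so the $u_i$ remain independent modulo squares in $\tilde k$. By Lemma 5, we can write over $\widetilde K$
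$$\alpha=\sum_a\operatorname{cor}_{l_a/\tilde k}(\sigma_a),\qquad m:=\sum_a[l_a:\tilde k]\le d\big((q_0)_{K'}\big).$$
Here the $l_a$ are finite separable field extensions of $\tilde k$, and each $\sigma_a$ is a product of $n$ elements of degree one in $H^*(l_a)\otimes\Lambda$. We must show that $m\ge1+\lceil\rho/2\rceil$.

Let $W_a\subset\Lambda^1$ be the span of the $\Lambda^1$-components of the factors of $\sigma_a$. Let $\varepsilon$ be the algebra homomorphism that sends $\tau_n$ to 0 and fixes the coefficients and the other $\tau_i$. It commutes with the corestrictions above. Let $\mathcal A$ be the set of indices $a$ for which $\varepsilon(W_a)$ has dimension $n-1$.

Suppose first that $\mathcal A$ is empty. Then $\dim W_a\le n-1$ for every $a$, so by row reduction one factor of $\sigma_a$ may be taken in $H^1(l_a)$. The component of $\sigma_a$ in $H^1(l_a)\otimes\Lambda^{n-1}$ is then a pure tensor, and so is its corestriction. The tensor in (3) has rank $\rho$. Hence $m\ge\rho\ge1+\lceil\rho/2\rceil$.

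Suppose now that $\mathcal A$ is not empty. For every $a$, the $n$ factors of $\varepsilon(\sigma_a)$ have their $\Lambda^1$-components in a space of dimension at most $n-1$. By row reduction, $\varepsilon(\sigma_a)$ is divisible by $(x_a)$ for some $x_a\in l_a^*$. For $a\in\mathcal A$ we can arrange that
$$\varepsilon(\sigma_a)=(x_a)\prod_{i<n}\big(\tau_i+(x_{a,i})\big),\qquad x_{a,i}\in l_a^*,$$
so that the coefficient of $\omega_n$ is $(x_a)$. For $a\notin\mathcal A$ this coefficient is zero, since two of the factors may be taken in $H^1(l_a)$. By (3), the coefficient of $\omega_n$ in $\alpha$ is zero. Therefore
$$\prod_{a\in\mathcal A}N_{l_a/\tilde k}(x_a)=c^2\qquad\text{for some }c\in\tilde k^* .$$

Consider the $\tilde k$-scheme $\Sigma$ of those $(w_a)\in\prod_a R_{l_a/\tilde k}(\mathbb G_m)$ that satisfy
$$w_a^2=x_a\ \text{ for all }a,\qquad\prod_{a\in\mathcal A}N_{l_a/\tilde k}(w_a)=c .$$
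The first set of equations defines a finite étale scheme of degree $2^m$. Since $\mathcal A$ is not empty, the last equation selects half of its geometric points. So $\Sigma$ has degree $2^{m-1}$, and it has a closed point whose residue field $k''$ has degree over $\tilde k$ not divisible by $2^m$.

Each $x_a$ is a square in $l_a\otimes_{\tilde k}k''$. Since corestriction commutes with extension of scalars, $\varepsilon(\alpha)$ vanishes in $H^*(k'')\otimes\Lambda$. By (4), $k''$ splits every $g_n(\{i\})$, and hence every $g_n(S)$. The extension $k''/\tilde k$ and these splittings descend to a finite subextension of $\tilde k/k$, which has odd degree. We obtain a finite extension of $k$ that splits all the $g_n(S)$ and has degree not divisible by $2^m$. Theorem 2 now gives $m-1\ge\lceil\rho/2\rceil$, which proves (b).

Finally we prove (c), returning to the original field $K$. The residue field $k'$ of $K'$ has odd degree over $k$. The residue forms of $q_{K'}$ are obtained from those of $q$ by extension of scalars, and they remain anisotropic. Suppose that $q_{K'}\cong\langle1,w\rangle\otimes\psi$. Modulo squares, write $w=z\,t_C$ with $z\in k'^*$ and $C\subset\{1,\dots,n\}$.

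If $C$ is empty, every residue form of $q$ becomes hyperbolic over $k'(\sqrt z)$. Among these are binary forms of discriminants $u_1$ and $u_2$, so this is impossible.

Let $C$ be nonempty. Since $wq_{K'}\cong q_{K'}$, the residue forms satisfy $\varphi_{M+C}\cong z\varphi_M$ over $k'$ for all $M$. If $r=n$ this is impossible, because exactly one residue form is zero. If $r<n$, taking $M=\emptyset$ shows that $C\subset J$. Taking $M=S\in V$ nonempty and using (1), we then get
$$\Big(\prod_{j\in C}y_j(S)\Big)\langle\!\langle u_S\rangle\!\rangle\cong z\langle\!\langle u_S\rangle\!\rangle ,$$
that is, $g_C(S)=(u_S,z)$ over $k'$. Thus $k'(\sqrt z)$ splits all the $g_C(S)$, although its degree over $k$ is not divisible by 4. Since $\rho\ge3$, this contradicts Theorem 2. ∎
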